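\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[margin=23mm]{geometry}
\usepackage{hyperref}

\title{\bfseries\large ADELIC DESCENT FOR K-THEORY OF NON-NOETHERIAN SCHEMES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Cat}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
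\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\maketitle

\begin{abstract}
We extend Beilinson's cosimplicial ring of adeles $A^\bullet(X)$ to all quasicompact quasiseparated schemes, and prove that $K(X)\simeq\lim K(A^\bullet(X))$ whenever $X$ has finite Krull dimension. The same holds for every $\aleph_1$-finitary localizing invariant, and for every localizing invariant if the underlying space of $X$ is Noetherian. This generalizes Kim's descent theorem for Noetherian schemes. The remaining hypotheses cannot be dropped: descent fails for K-theory on a regular Noetherian domain of infinite dimension, and for a certain localizing invariant on a Boolean ring.
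\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Let $X$ be a quasicompact quasiseparated (qcqs) scheme. For each point $x$, let $h_x:\Spec\OO_x\to X$ be the natural map, and choose a finitely generated ideal $I_x\subseteq\mm_x$. Derived completion of the stalks defines a lax symmetric monoidal monad $T$ on the derived $\infty$-category $\QCoh(X)$, and with it a cosimplicial $\mathbb{E}_\infty$-ring of \emph{adeles}:
\[
T(M)=\prod_{x\in X}h_{x*}\big((h_x^*M)^\wedge_{I_x}\big),\qquad A^r(X)=R\Gamma(X,T^{r+1}\OO_X).
\]
Only the radicals of the $I_x$ matter. The \emph{standard} choice is $\sqrt{I_x}=\mm_x$ at every point where this is possible, and $I_x=0$ elsewhere. For Noetherian $X$ it gives exactly Beilinson's cosimplicial ring \cite{beilinson,huber}, as we check in Proposition \ref{prop:beilinson}. Kim \cite{kim} proved that all localizing invariants satisfy descent along Beilinson's adeles on a Noetherian scheme of finite Krull dimension. Our aim is to remove the Noetherian hypothesis.

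\begin{theorem}[Theorem \ref{thm:descent}]\label{thm:main}
Let $X$ be a qcqs scheme of finite Krull dimension, with any choice of the ideals $I_x$. Then there is an equivalence of nonconnective K-theory spectra
\[
K(X)\simeq\lim_{[r]\in\Delta}K(A^r(X)).
\]
More generally, let $E$ be a localizing invariant with values in any stable $\infty$-category. Then $E(X)\simeq\lim_\Delta E(A^\bullet(X))$ in each of the following cases:
\begin{enumerate}
\item[(1)] $E$ preserves $\aleph_1$-filtered colimits;
\item[(2)] the underlying topological space of $X$ is Noetherian.
\end{enumerate}
\end{theorem}

\begin{remark}
Case (1) covers $K$, $KH$, $\THH$, $\mathrm{TP}$, $\mathrm{TC}$ and the localizing motive. Case (2) contains Kim's theorem (Remark \ref{rmk:kim}). In both cases the tower of partial limits is pro-constant, with a bound that depends only on $\dim X$. We prove the result with coefficients in any $\Perf(X)$-linear category, and for any rigid stable symmetric monoidal $\infty$-category over a finite-dimensional spectral space.
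\end{remark}

One would like to go further and have descent for all $X$ and all $E$. Groechenig's equivalence $\Perf(X)\simeq\lim\Perf(A^\bullet(X))$ for Noetherian $X$ \cite{groechenig}, for instance, needs no bound on the dimension. Both extensions are false.

\begin{theorem}[Theorems \ref{thm:infinite} and \ref{thm:boolean}]\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(1)] There is a regular Noetherian domain $R$ such that $K(R)\to\lim K(A^\bullet(\Spec R))$ is not an equivalence. The same failure occurs for every semi-cosimplicial $\mathbb{E}_\infty$-$R$-algebra $B^\bullet$ such that the line bundles of $R$ become trivial over $B^0$.
\item[(2)] There are a zero-dimensional affine scheme $X$ and a spectrum-valued localizing invariant $E$ such that $E(X)\to\lim E(A^\bullet(X))$ is not an equivalence.
\end{enumerate}
\end{theorem}

Let us illustrate the definition. The standard adeles are completed along the closed point of every stalk if $X$ has Noetherian underlying space, or is integral over a Noetherian scheme, or is the spectrum of a finite-dimensional Pr\"ufer domain. For the ring $\overline{\ZZ}$ of all algebraic integers one finds $A^0=\overline{\mathbb{Q}}\times\prod_v\OO_{\mathbb{C}_v}$, where $v$ runs over the finite places of $\overline{\mathbb{Q}}$.

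Beilinson's formulas, read literally, would not give descent. For a non-discrete valuation ring $V$ of rank one with residue field $k$ and fraction field $L$, one has $\lim_sV/\mm^s=k$. The adelic limit would then be $K(k)\times K(L)$, which has the wrong $\pi_0$. This is why we complete along finitely generated ideals. For an infinite zero-dimensional $X$, all chains of specializations are constant, and a construction indexed by chains would give $K(\prod_x\OO_x)$. This contains classes whose rank is not locally constant on $X$. This is why we iterate the monad and use an infinite limit.

We know of no earlier form of Theorem \ref{thm:main} for general qcqs schemes. The closest later works on Kim's theorem are \cite{kim2} and \cite{konovalov}, which pass to dualizable categories and continuous invariants; see also \cite{bk}. Iterated products of completed localizations were used by Nakamura and Yoshino \cite{ny} for Noetherian rings, and in abstract settings by Greenlees \cite{greenlees} and Balchin--Greenlees \cite{bg}.

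The proof runs as follows. On a category concentrated at one point, base change to the adeles is a split cosimplicial object. This is a form of Thomason--Trobaugh excision \cite{tt}. On a Noetherian space one concludes as Kim does, using Balmer's filtration by dimension of support \cite{balmerfilt}. In general this filtration is not available, since the closure of a point need not be the support of a perfect complex. We instead bound the nilpotence of the tower of partial limits by induction over quasicompact subsets closed under generization. The induction hypothesis is used twice, for punctured local schemes and for the boundary of a finite open cover. The second use is modelled on the bounds for the cohomological and homotopy dimension of spectral spaces \cite{scheiderer,cm}. This settles the case of finitary spectrum-valued invariants. A phantom map argument, resting on theorems of Efimov \cite{efimov} and Ramzi--Sosnilo--Winges \cite{rsw}, then gives case (1) in full.

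\section{Categorical and algebraic preliminaries}

In \ref{subsec:loc} and \ref{subsec:towers} we collect what we need about localizing invariants and about limits. In \ref{subsec:modules} we fix notation for supports, and in \ref{subsec:adeles} we construct the adeles and compare them with Beilinson's.

\subsection{Localizing invariants and motives}\label{subsec:loc}

Let $\Cat$ be the $\infty$-category of small idempotent complete stable $\infty$-categories. A \emph{localizing invariant} is a functor from $\Cat$ to a stable $\infty$-category which preserves zero objects and takes exact sequences to fiber sequences. It then preserves finite products. It is \emph{finitary}, resp.\ \emph{$\aleph_1$-finitary}, if it preserves filtered, resp.\ $\aleph_1$-filtered, colimits. We write $E(X)=E(\Perf(X))$ for schemes, and likewise for rings.

Let $\cU:\Cat\to\cM$ be the universal finitary localizing invariant with presentable stable target \cite{bgt}. Call an $\infty$-category \emph{countable} if it has countably many equivalence classes of objects and its mapping spaces have countable homotopy sets. We use the following results.

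\begin{theorem}\label{thm:quoted}
\leavevmode
\begin{enumerate}
\item[(1)] (Efimov \cite{efimov}) $\cM$ is dualizable as a presentable stable $\infty$-category.
\item[(2)] (Ramzi--Sosnilo--Winges \cite{rsw}) Every $\aleph_1$-finitary localizing invariant is the composite of $\cU$ with an exact functor.
\item[(3)] (Neeman \cite[\S\S4--5]{neeman}) Let $\cP$ be a compactly generated stable $\infty$-category with $\cP^\omega$ countable. If two composable maps of $\cP$ both induce zero on $\pi_0\map(P,-)$ for all compact $P$, then their composite is null.
\end{enumerate}
\end{theorem}

Call a map $f$ in $\cM$ \emph{phantom} if $\pi_*H(f)=0$ for every colimit-preserving functor $H:\cM\to\Sp$. The next lemma is a formal consequence of (1) and (3).

\begin{lemma}\label{lem:phantom}
The composite of two phantom maps in $\cM$ is null.
\end{lemma}

\begin{proof}
We first check that $\cB=(\Cat)^\omega$ is countable. The functor $\cC\mapsto\Fun(\Delta^1,\cC)^\simeq$ is corepresentable, conservative, and preserves filtered colimits. Hence $\Cat\simeq\Ind(\cB)$, and $\cB$ is generated by the corepresenting object under finite colimits and retracts. Every $\cC\in\cB$ is countable \cite[\S3]{rsw}. For $\cC,\cC'\in\cB$ the space $\Map(\cC',\cC)$ is built from $\Fun(\Delta^1,\cC)^\simeq$ by finite limits and retracts, so it has countable homotopy sets. Therefore each round of adjoining pushouts and retracts adds only countably many objects, and $\cB$ is countable. It follows that $\cP=\Fun(\cB^{\mathrm{op}},\Sp)$ has countable $\cP^\omega$.

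Let $y:\Cat\to\cP$ be the extension of the stable Yoneda functor by filtered colimits. It is the universal filtered-colimit-preserving functor to a presentable stable $\infty$-category, so $\cU\simeq Ly$ with $L:\cP\to\cM$ colimit-preserving. By the two universal properties, $L^*:\Fun^L(\cM,\cT)\to\Fun^L(\cP,\cT)$ is fully faithful for presentable stable $\cT$. Its image consists of the functors that kill $y(0)$ and the total cofibers of the squares obtained by applying $y$ to exact sequences. These objects lie in $\ker L$, so the image consists exactly of the functors that kill $\ker L$. Thus $\cM\simeq\cP/\ker L$, and $L$ is a Bousfield localization.

Bousfield localizations are preserved by tensor products of presentable $\infty$-categories. By Theorem \ref{thm:quoted}(1), the functor
\[
\Fun^L(\cM,\cP)\simeq\cM^\vee\otimes\cP\longrightarrow\cM^\vee\otimes\cM\simeq\Fun^L(\cM,\cM)
\]
is therefore essentially surjective. Choose a colimit-preserving $\Phi:\cM\to\cP$ with $L\Phi\simeq\mathrm{id}$. For compact $P$ the functor $\map(P,\Phi(-))$ preserves colimits. So if $f$ and $g$ are phantom, then $\Phi(gf)\simeq0$ by Theorem \ref{thm:quoted}(3), and $gf\simeq L\Phi(gf)\simeq0$.
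\end{proof}

\subsection{Towers of partial limits}\label{subsec:towers}

Let $\Delta_s\subseteq\Delta$ be the subcategory of injective maps. Restriction to $\Delta_s$ does not change limits \cite[6.5.3.7]{htt}. For an augmented semi-cosimplicial object $Y=(Y^{-1}\to Y^\bullet)$ of a stable $\infty$-category, put
\[
F_n(Y)=\fib\Big(Y^{-1}\to\lim_{(\Delta_s)_{\leq n-1}}Y^\bullet\Big)\qquad(n\geq0).
\]
These limits are finite, and $F_0=Y^{-1}$. There are the usual fiber sequences
\begin{equation}\label{eq:layers}
\Omega^{n+1}Y^n\xrightarrow{\ \partial\ }F_{n+1}\xrightarrow{\ t\ }F_n\xrightarrow{\ j_n\ }\Omega^nY^n.
\end{equation}
Here $j_0$ is the augmentation, and $j_{n+1}\partial$ is, up to sign, the alternating sum of the cofaces.

We say that $Y$ has \emph{exponent} $\leq N$ if $t^N:F_{n+N}\to F_n$ is null for every $n$. For a diagram of spectra, we say that $Y$ has \emph{weak exponent} $\leq N$ if these maps vanish on homotopy groups. Compare the nilpotent towers of \cite[\S3]{mathew}.

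\begin{lemma}\label{lem:exponent}
\leavevmode
\begin{enumerate}
\item[(1)] If $Y$ has finite exponent, then $Y$ is a limit diagram.
\item[(2)] Let $Y'\to Y\to Y''$ be a fiber sequence in which $Y'$ and $Y''$ have exponents $\leq N'$ and $\leq N''$. Then $Y$ has exponent $\leq N'+N''$. The same holds for weak exponents.
\item[(3)] A split augmented cosimplicial object has exponent $\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For every object $P$, the fiber of $\map(P,Y^{-1})\to\lim\map(P,Y^\bullet)$ is $\lim_n\map(P,F_n)\simeq0$.

(2) The map $F_{n+N'+N''}(Y)\to F_{n+N'}(Y)$ lifts to $F_{n+N'}(Y')$, which maps trivially to $F_n(Y')$. The same argument applies to homotopy classes.

(3) Fix $P$. The augmented complex $\pi_*\map(P,Y^\bullet)$ is exact. We show by induction that $j_n$ is injective on $\pi_*\map(P,-)$. For $n=0$ this is part of the exactness. If $j_n$ is injective, then $\partial$ is surjective. If $j_{n+1}\partial a=0$, then $a$ is a cocycle, hence a coboundary, hence in the image of $j_n$; so $\partial a=0$. This completes the induction. Taking $P=F_{n+1}$ and using $j_nt\simeq0$, we get $t\simeq0$.
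\end{proof}

\subsection{Module categories and supports}\label{subsec:modules}

Let $\cK\in\CAlg(\Cat)$ be rigid, meaning that all its objects are dualizable, and put $\cD=\Ind(\cK)$. Fix a spectral space $X$ and a spectral map $\rho:\Spc(\cK)\to X$ from the Balmer spectrum \cite{balmer}. In the main example $X$ is a qcqs scheme, $\cK=\Perf(X)$, $\cD=\QCoh(X)$, and $\rho$ is the homeomorphism given by Thomason's classification of thick ideals \cite{thomason}.

A subset $W\subseteq X$ is \emph{pro-open} if it is an intersection of quasicompact opens. Equivalently, it is quasicompact and closed under generization. Pro-open subsets are stable under intersections and finite unions, and their complements are the \emph{Thomason} subsets. The set $X_x$ of generizations of a point $x$ is pro-open. We write $\dim W$ for the supremum of the lengths of chains of specializations in $W$, with $\dim\emptyset=-1$.

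Let $W$ be pro-open and $Z=X\setminus W$. Let $\cK_Z\subseteq\cK$ consist of the objects supported in $\rho^{-1}(Z)$. Killing $\cK_Z$ is a smashing localization of $\cD$, given by an idempotent algebra $\OO_W$. Put $\Gamma_Z=\fib(\one\to\OO_W)$. By \cite[\S5]{bf},
\begin{equation}\label{eq:mv}
\OO_W\otimes\OO_{W'}\simeq\OO_{W\cap W'},\qquad
\Gamma_Z\otimes\Gamma_{Z'}\simeq\Gamma_{Z\cap Z'},\qquad
\OO_{W\cup W'}\simeq\OO_W\times_{\OO_{W\cap W'}}\OO_{W'}.
\end{equation}
Supports of objects of $\cK$ are compact in the constructible topology. Hence $\OO_{\bigcap W_i}\simeq\colim\OO_{W_i}$ for cofiltered intersections, and $\Gamma_{\bigcup Z_i}\simeq\colim\Gamma_{Z_i}$ for filtered unions.

\begin{remark}\label{rmk:depends}
For any Thomason $Z$ and pro-open $W$, the object $\Gamma_Z\otimes\OO_W$ depends only on $Z\cap W$. Indeed, it vanishes if $Z\cap W=\emptyset$, by \eqref{eq:mv}. Shrinking $Z$ to $Z'$ changes it by the cofiber $\Gamma_Z\otimes\OO_{W\setminus Z'}$, and shrinking $W$ to $W'$ changes it by the fiber $\Gamma_{Z\setminus W'}\otimes\OO_W$. These vanish when the intersection is unchanged.
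\end{remark}

Let $\cC$ be a $\cK$-module in $\Cat$. For $B\in\CAlg(\cD)$, $W$ pro-open and $Z$ Thomason, set
\[
\cC[B]=\cC\otimes_\cK\Mod_B(\cD)^\omega,\qquad \cC|_W=\cC[\OO_W],\qquad \cC_Z=\cC\otimes_\cK\cK_Z.
\]
These operations commute with one another and with colimits in $\cC$. The ind-completion of $\cC[B]$ is $\Mod_B(\Ind\cC)$ \cite[4.8.4.6]{ha}, and that of $\cC_Z$ is $\Gamma_Z\otimes\Ind\cC$. So there is an exact sequence, natural in $\cC$,
\begin{equation}\label{eq:exact}
\cC_Z\to\cC\to\cC|_{X\setminus Z}.
\end{equation}
The objects $B\otimes c$ with $c\in\cC$ generate $\cC[B]$ as a thick subcategory, and
\begin{equation}\label{eq:maps}
\map_{\cC[B]}(B\otimes c,B\otimes c')\simeq\map_{\Ind\cC}(c,B\otimes c').
\end{equation}
In particular $\cC|_{X_x}\simeq\colim_V\cC|_V$, where $V$ runs over the quasicompact open neighbourhoods of $x$.

\subsection{Adeles}\label{subsec:adeles}

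An \emph{adelic datum} on $X$ is a choice, for each $x\in X$, of a closed subset $Z_x\ni x$ with quasicompact complement. Fix one, and put
\[
g_x=\Gamma_{Z_x}\otimes\OO_{X_x},\qquad \Lambda_xM=\underline{\hom}(\Gamma_{Z_x},\OO_{X_x}\otimes M)\qquad(M\in\cD).
\]
The map $M\to\Lambda_xM$ becomes an equivalence after tensoring with $g_x$, because the fiber of $\OO_{X_x}\otimes M\to\Lambda_xM$ is an $\OO_{X\setminus Z_x}$-module. Also, $\map(P,\Lambda_xM)\simeq\map(g_x\otimes P,\OO_{X_x}\otimes M)$ vanishes when $g_x\otimes P\simeq0$. Thus $\Lambda_x$ is the Bousfield localization with respect to $g_x$. Its kernel is a tensor ideal, so it induces a localization of $\CAlg(\cD)$ \cite[2.2.1.9]{ha}.

The functor $(\Lambda_x)_x:\CAlg(\cD)\to\prod_x\Lambda_x\CAlg(\cD)$ has a right adjoint, given by the product. The monad of this adjunction is $T=\prod_x\Lambda_x$.

\begin{definition}
The \emph{adelic resolution} is the augmented cosimplicial object $\cA^\bullet$ of $\CAlg(\cD)$ associated with this monad: $\cA^r=T^{r+1}\one$ for $r\geq-1$. We number the copies of $T$ from the inside out.
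\end{definition}

As with any adjunction, the counit splits this resolution once the left adjoint is applied. So \emph{for each $x$, the augmented cosimplicial algebra $\Lambda_x\cA^\bullet$ is split}.

For the rest of this subsection $X$ is a qcqs scheme. Then $Z_x\cap X_x=V(I_x)$ for a finitely generated ideal $I_x\subseteq\mm_x$, and every such ideal occurs, by spreading out its generators. We have $\Lambda_xM\simeq h_{x*}((h_x^*M)^\wedge_{I_x})$. So $A^r(X)=R\Gamma(X,\cA^r)$, for $r\geq0$, is the ring of the introduction.

Choose a finite affine open cover $X=\bigcup U_i$ and a partition $X=\coprod P_i$ into subsets $P_i\subseteq U_i$. For $r\geq0$,
\begin{equation}\label{eq:partition}
\cA^r\simeq\prod_iB_i,\qquad B_i=\prod_{x\in P_i}\Lambda_x\cA^{r-1},
\end{equation}
and $B_i$ is the pushforward of an algebra on $U_i$.

\begin{proposition}\label{prop:affine}
For $r\geq0$, the natural functor $\Perf(A^r(X))\to\Perf(X)[\cA^r]$ is an equivalence.
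\end{proposition}

\begin{proof}
Every $B_i$-module is pushed forward from the affine scheme $U_i$, so it vanishes if its global sections do. By \eqref{eq:partition} the same holds for $\cA^r$-modules. Hence $\cA^r$ is a compact generator of $\Mod_{\cA^r}(\cD)$. Its endomorphism ring is $A^r(X)$.
\end{proof}

This is the analogue of \cite[Corollary 2.23]{groechenig}. It provides the augmentation $\Perf(X)\to\Perf(A^\bullet(X))$.

\begin{proposition}\label{prop:beilinson}
If $X$ is a Noetherian scheme and $I_x=\mm_x$ for all $x$, then $A^\bullet(X)$ is discrete and isomorphic to Beilinson's cosimplicial ring of adeles.
\end{proposition}

\begin{proof}
Write $\mathbb{A}^r(\FF)$ for Beilinson's adeles of a quasicoherent sheaf $\FF$ on the set of all chains $p_0\leq\dots\leq p_r$, where $p\leq q$ means $p\in\overline{\{q\}}$. Put $\mathbb{A}^{-1}=H^0(X,-)$. By definition \cite[2.1.1]{huber}, $\mathbb{A}^r$ commutes with filtered colimits, and for coherent $\FF$ and $r\geq0$,
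\begin{equation}\label{eq:beilinson}
\mathbb{A}^r(\FF)=\prod_x\lim_s\mathbb{A}^{r-1}\big(h_{x*}(\FF_x/\mm_x^s\FF_x)\big).
\end{equation}
(The definition uses only chains in $\overline{\{x\}}$ on the right. The other chains contribute nothing for a sheaf supported on $\overline{\{x\}}$.)

We show by induction on $r\geq0$ that $R\Gamma(X,\cA^r\otimes\FF)\simeq\mathbb{A}^r(\FF)$, naturally in $\FF$. We may assume that $\FF$ is coherent. Let $N$ be an $\OO_x$-module of finite length. Then $h_{x*}N$ is discrete, since $\Spec\OO_x/\mm_x^s\to X$ is affine. By the projection formula,
\[
h_x^*\cA^{r-1}\otimes^L_{\OO_x}N\simeq R\Gamma(X,\cA^{r-1}\otimes h_{x*}N)\simeq\mathbb{A}^{r-1}(h_{x*}N).
\]
The last step is clear for $r=0$, and is the induction hypothesis otherwise. In particular these complexes are discrete. So $M_{x,s}=h_x^*\cA^{r-1}\otimes^L\OO_x/\mm_x^s$ is a flat $\OO_x/\mm_x^s$-module, and $M_{x,s+1}\to M_{x,s}$ is surjective. By \cite[Tags 0922, 0912]{stacks}, the derived completion of $h_x^*\cA^{r-1}$ is the flat $\OO_x$-module $M_x=\lim_sM_{x,s}$, and
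\[
M_x\otimes\FF_x\cong\lim_s(M_{x,s}\otimes\FF_x)\cong\lim_s\mathbb{A}^{r-1}\big(h_{x*}(\FF_x/\mm_x^s\FF_x)\big).
\]
Each $\FF(U_i)$ has a resolution by finite free modules. So \eqref{eq:partition} and the projection formula give
\[
R\Gamma(X,\cA^r\otimes\FF)\simeq\prod_i\Big(\prod_{x\in P_i}M_x\Big)\otimes^L_{\OO(U_i)}\FF(U_i)\simeq\prod_x(M_x\otimes\FF_x).
\]
This is \eqref{eq:beilinson}, and the induction is complete.

The same induction without the products identifies $R\Gamma(X,\Lambda_{p_r}\cdots\Lambda_{p_0}\OO_X)$ with Beilinson's local factor at the chain $(p_0,\dots,p_r)$, compatibly with the projections. Now $\mathbb{A}^\bullet(\OO_X)$ is a cosimplicial subring of the product of the local factors \cite[2.1.4, 2.4.1]{huber}. On that product the cofaces are induced by the maps $\mathrm{id}\to\Lambda_p$, and the codegeneracies by $\Lambda_p\Lambda_p\simeq\Lambda_p$. Each projection $T\to\Lambda_p$ is a map of monads on $\CAlg(\cD)$, so the two cosimplicial ring structures agree.
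\end{proof}

\section{Descent result}

We return to a general $\cK$ over a spectral space $X$, with a fixed adelic datum. In \ref{subsec:point} we treat categories concentrated at a point, and deduce the case of Noetherian spaces. In \ref{subsec:induction} we carry out the induction for arbitrary spectral spaces, and in \ref{subsec:conclusion} we conclude. The diagram $\cC[\cA^\bullet]$ always includes its augmentation $\cC[\cA^{-1}]=\cC$.

\subsection{Categories concentrated at a point}\label{subsec:point}

A $\cK$-module $\cC$ is \emph{concentrated at $x$} if $g_x\otimes M\simeq M$ for all $M\in\Ind\cC$. For example, $(\cC|_{X_x})_{Z_x}$ is concentrated at $x$ for every $\cC$.

\begin{lemma}\label{lem:split}
If $\cC$ is concentrated at $x$, then $\cC[\cA^\bullet]$ is split.
\end{lemma}

\begin{proof}
For $B\in\CAlg(\cD)$, the map $B\to\Lambda_xB$ is an equivalence after tensoring with $g_x$, hence after tensoring with any $c'\in\cC$. By \eqref{eq:maps}, the functor $\cC[B]\to\cC[\Lambda_xB]$ is fully faithful. Its image contains a set of generators, so it is an equivalence. Thus $\cC[\cA^\bullet]\simeq\cC[\Lambda_x\cA^\bullet]$, which is split.
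\end{proof}

\begin{proposition}\label{prop:noeth}
Suppose that $X$ is a Noetherian space of dimension $d$. For every $\cK$-module $\cC$ and every localizing invariant $E$, the diagram $E(\cC[\cA^\bullet])$ has exponent $\leq d+1$.
\end{proposition}

\begin{proof}
Here every subset closed under specialization is Thomason. Let $W_i$ be the set of points whose closure has dimension $\geq i$, and let $Z_i=X\setminus W_{i+1}$. Then $W_0=X$ and $W_{d+1}=\emptyset$, and there are exact sequences
\[
(\cC|_{W_i})_{Z_i}\to\cC|_{W_i}\to\cC|_{W_{i+1}}.
\]
For $x\in Z_i\cap W_i$ we have $\overline{\{x\}}\cap W_i=\{x\}$. By \eqref{eq:mv}, Remark \ref{rmk:depends} and passage to a filtered union,
\[
\Gamma_{Z_i}\otimes\OO_{W_i}\simeq\bigoplus_{x\in Z_i\cap W_i}\Gamma_{\overline{\{x\}}}\otimes\OO_{W_i}.
\]
The summand indexed by $x$ is killed by $\Gamma_{\overline{\{y\}}}$ for every other index $y$. So the subcategories $(\cC|_{W_i})_{\overline{\{x\}}}$ are mutually orthogonal and generate $(\cC|_{W_i})_{Z_i}$, which is therefore their coproduct. (This is Balmer's decomposition \cite{balmerfilt}.)

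By Remark \ref{rmk:depends}, the subcategory indexed by $x$ is concentrated at $x$. A coproduct of split diagrams is split, so $(\cC|_{W_i})_{Z_i}[\cA^\bullet]$ is split by Lemma \ref{lem:split}. Now apply $E$ and use Lemma \ref{lem:exponent}(2),(3).
\end{proof}

\subsection{Induction over pro-open subsets}\label{subsec:induction}

The next lemma says that a finite open cover splits away from a pro-open subset of smaller dimension.

\begin{lemma}\label{lem:boundary}
Let $W$ be pro-open with $\dim W\leq d$, where $d\geq0$, and let $V_1,\dots,V_m$ be quasicompact opens covering $W$. There is a pro-open $W'\subseteq W$ with $\dim W'\leq d-1$ that has the following property. If $Z=X\setminus W'$ and $\cC\simeq\cC|_W$, then the functor $\cC_Z\to\prod_i\cC_Z|_{V_i}$ has a left inverse.
\end{lemma}

\begin{proof}
Let $G_i$ be the set of generizations of points of $W\setminus V_i$. Since $W\setminus V_i$ is quasicompact, $G_i$ is a pro-open subset of $W$. Put
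\[
W'=\bigcup_{i=1}^m(V_i\cap G_i).
\]
A point of $V_i\cap G_i$ specializes to a point of $W\setminus V_i$, which is necessarily a different point. So every chain in $W'$ can be lengthened inside $W$, and $\dim W'\leq d-1$.

Let $M\in\Ind(\cC_Z)$. Since $W\subseteq V_i\cup G_i$ and $V_i\cap G_i\subseteq W'$, we have $\OO_{V_i\cup G_i}\otimes M\simeq M$ and $\OO_{V_i\cap G_i}\otimes M\simeq0$. By \eqref{eq:mv},
\[
M\simeq(\OO_{V_i}\otimes M)\oplus(\OO_{G_i}\otimes M).
\]
Each of the two localizations kills the local objects of the other, so there are no maps between summands of different types. Hence $\cC_Z\simeq\cC_Z|_{V_i}\times\cC_Z|_{G_i}$. Applying this for $i=1,\dots,m$ in turn gives
\[
\cC_Z\simeq\Big(\prod_{i=1}^m\cC_Z|_{G_1\cap\dots\cap G_{i-1}\cap V_i}\Big)\times\cC_Z|_{G_1\cap\dots\cap G_m}.
\]
The $V_i$ cover $W$, so $G_1\cap\dots\cap G_m\subseteq W'$, and the last factor is zero. The equivalence therefore factors through $\prod_i\cC_Z|_{V_i}$.
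\end{proof}

\begin{proposition}\label{prop:key}
Let $E:\Cat\to\Sp$ be a finitary localizing invariant, and let $W\subseteq X$ be pro-open with $\dim W\leq d$. For every $\cK$-module $\cC$, the diagram $E(\cC|_W[\cA^\bullet])$ has weak exponent $\leq2^{d+1}-1$.
\end{proposition}

\begin{proof}
Write $F_n(\cC)=F_n(E(\cC[\cA^\bullet]))$. As a functor of $\cC$, it preserves filtered colimits and finite products, and it takes \eqref{eq:exact} to a fiber sequence.

We argue by induction on $d$, for all $W$ and $\cC$ at once. The case $d=-1$ is trivial. Let $d\geq0$ and $N=2^d-1$, and replace $\cC$ by $\cC|_W$. Given $a\in\pi_qF_{n+2N+1}(\cC)$, put
\[
a'=t^{N+1}a\in\pi_qF_{n+N}(\cC).
\]
We must show that $t^Na'=0$.

\emph{Step 1: $a'$ vanishes locally.} For $x\in W$, consider the exact sequence
\[
(\cC|_{X_x})_{Z_x}\to\cC|_{X_x}\to\cC|_{X_x\setminus Z_x}.
\]
The diagram attached to the left term has exponent $\leq1$, by Lemmas \ref{lem:split} and \ref{lem:exponent}(3). The pro-open set $X_x\setminus Z_x\subseteq W$ consists of proper generizations of $x$, so it has dimension $\leq d-1$. By induction, the diagram attached to the right term has weak exponent $\leq N$. So $a'$ vanishes in $\pi_qF_{n+N}(\cC|_{X_x})$, by Lemma \ref{lem:exponent}(2). Since $F_{n+N}$ preserves filtered colimits, $a'$ already vanishes on a quasicompact open neighbourhood of $x$. As $W$ is quasicompact, it is covered by quasicompact opens $V_1,\dots,V_m$ with $a'|_{V_i}=0$.

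\emph{Step 2: gluing.} Take $W'$ and $Z$ as in Lemma \ref{lem:boundary} for this cover. By induction, $a'|_{W'}=t^{N+1}(a|_{W'})=0$. So $a'$ lifts to a class $b\in\pi_qF_{n+N}(\cC_Z)$. For each $i$ there is an exact sequence
\[
\pi_{q+1}F_{n+N}(\cC|_{V_i\cap W'})\to\pi_qF_{n+N}(\cC_Z|_{V_i})\to\pi_qF_{n+N}(\cC|_{V_i}).
\]
The class $b|_{V_i}$ maps to $a'|_{V_i}=0$, so it comes from the group on the left. That group is killed by $t^N$, by induction, since $\dim(V_i\cap W')\leq d-1$. Hence $t^Nb\in\pi_qF_n(\cC_Z)$ vanishes on every $V_i$. Lemma \ref{lem:boundary} now gives $t^Nb=0$, and so $t^Na'=0$.

Since $2N+1=2^{d+1}-1$, this completes the induction.
\end{proof}

\subsection{Adelic descent for localizing invariants}\label{subsec:conclusion}

\begin{theorem}\label{thm:descent}
Let $\cK\in\CAlg(\Cat)$ be rigid, and let $\Spc(\cK)\to X$ be a spectral map to a spectral space of finite dimension $d\geq0$. Fix an adelic datum on $X$, a $\cK$-module $\cC$, and a localizing invariant $E:\Cat\to\cT$.
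\begin{enumerate}
\item[(1)] If $E$ is $\aleph_1$-finitary, then $E(\cC[\cA^\bullet])$ has exponent $\leq2^{d+2}-2$.
\item[(2)] If $X$ is a Noetherian space, then $E(\cC[\cA^\bullet])$ has exponent $\leq d+1$.
\end{enumerate}
In both cases $E(\cC)\simeq\lim_{[r]\in\Delta}E(\cC[\cA^r])$ in $\cT$. For a qcqs scheme $X$ and $\cC=\cK=\Perf(X)$, this reads $E(X)\simeq\lim_{[r]\in\Delta}E(A^r(X))$.
\end{theorem}

\begin{proof}
Let $N=2^{d+1}-1$ and $Y=\cU(\cC[\cA^\bullet])$. If $H:\cM\to\Sp$ preserves colimits, then $H\cU$ is a finitary localizing invariant, and $H(F_n(Y))\simeq F_n(HY)$. By Proposition \ref{prop:key}, the maps $t^N:F_{n+N}(Y)\to F_n(Y)$ are phantom. By Lemma \ref{lem:phantom}, $Y$ has exponent $\leq2N$. Exact functors preserve this bound, so (1) follows from Theorem \ref{thm:quoted}(2).

Part (2) is Proposition \ref{prop:noeth}. The last two assertions follow from Lemma \ref{lem:exponent}(1) and Proposition \ref{prop:affine}.
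\end{proof}

\begin{remark}
The equivalence for K-theory does not depend on Theorem \ref{thm:quoted}. It follows from Proposition \ref{prop:key} and the Milnor sequence. We do not claim that the bound in (1) is optimal.
\end{remark}

\begin{remark}\label{rmk:kim}
Let $X$ be a Noetherian scheme of dimension $d$, and let $J\mapsto A(J)$, for $\emptyset\neq J\subseteq[d]$, be the punctured cube of reduced adeles of \cite{kim}. Sorting chains by the dimensions of their members gives $A^r(X)=\prod_{\alpha:[r]\to[d]}A(\im\alpha)$. Since $E$ preserves finite products, $\lim_\Delta E(A^\bullet(X))$ is the limit of $E(A(\im\alpha))$ over $\Delta_{/[d]}$. The functor $\alpha\mapsto\im\alpha$ is left adjoint to the inclusion of the injective maps, so this limit is $\lim_JE(A(J))$. Thus Theorem \ref{thm:descent}(2) recovers Kim's cubical descent, which is equivalent to his semi-cosimplicial descent.
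\end{remark}

\begin{example}
Theorem \ref{thm:descent} applies to every rigid $\cK$ with finite-dimensional Balmer spectrum, taking $\rho=\mathrm{id}$. It also applies to $\Perf(R)$ for every $\mathbb{E}_\infty$-ring $R$ such that $\pi_0R$ has finite Krull dimension, using the comparison map $\Spc(\Perf(R))\to\Spec\pi_0R$ of \cite{balmersss}.
\end{example}

\section{Failure of descent}

We now prove the two parts of Theorem \ref{thm:sharp}.

\subsection{A Noetherian ring of infinite dimension}

The ring is obtained by localizing an infinite tensor product, as in Nagata's example \cite[Appendix, Example 1]{nagata}. We invert only functions that have no zeros on certain products of spheres, so that topological K-theory can still detect vector bundles. Let
\[
B=\mathbb{Q}(i)[x_j,y_j,z_j\mid j\in\mathbb{N}]/(x_j^2+y_j^2+z_j^2-1\mid j\in\mathbb{N}).
\]
This is a countable domain. Its elements are complex-valued functions on $(S^2)^{\mathbb{N}}$, and it is closed under complex conjugation. Choose $a=(a_j)\in(S^2)^{\mathbb{N}}$ whose stereographic coordinates are algebraically independent over $\mathbb{Q}$. Then $f(a)\neq0$ for every nonzero $f\in B$. Write $\mathbb{N}=\coprod_{n\geq1}J_n$ with $|J_n|=n$, and put
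\[
C_n=\{p\in(S^2)^{\mathbb{N}}\mid p_j=a_j\text{ for all }j\notin J_n\}\cong(S^2)^n.
\]
Let $R$ be the localization of $B$ at the functions with no zero on $\bigcup_nC_n$.

\begin{lemma}
$R$ is a countable regular Noetherian domain.
\end{lemma}

\begin{proof}
Let $\Sigma_m\subseteq B$ be the set of functions with no zero on $C_1\cup\dots\cup C_m$, and let $R_m=\Sigma_m^{-1}B$. The set $\Sigma_m$ contains every nonzero element that involves only indices outside $J_1\cup\dots\cup J_m$. So $R_m$ is a localization of a smooth algebra over a field, and is regular Noetherian.

Let $0\neq f\in B$, and choose $m$ such that $f$ involves only indices in $J_1\cup\dots\cup J_m$. For $n>m$, the function $f$ is the nonzero constant $f(a)$ on $C_n$. Hence $s\bar s+f\bar f$ is a unit of $R$ for every $s\in\Sigma_m$, so $s$ is a unit of $R/fR$. Thus $R/fR\cong R_m/fR_m$ is Noetherian, and the local ring of $R$ at any prime containing $f$ is a localization of $R_m$. Every nonzero ideal of $R$ contains such an $f$, and the lemma follows.
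\end{proof}

\begin{theorem}\label{thm:infinite}
Let $B^\bullet$ be a semi-cosimplicial $\mathbb{E}_\infty$-$R$-algebra such that every line bundle on $\Spec R$ becomes trivial over $B^0$. Then $K(R)\to\lim K(B^\bullet)$ is not an equivalence. This applies to Beilinson's adeles of $\Spec R$, reduced or not.
\end{theorem}

\begin{proof}
Let $L_j$ be the line bundle given by the idempotent matrix
\[
\frac12\begin{pmatrix}1+z_j&x_j-iy_j\\x_j+iy_j&1-z_j\end{pmatrix}.
\]
Put $u_j=1-[L_j]$ and $\xi_n=\prod_{j\in J_n}u_j$ in $K_0(R)$. The ring $R$ maps to the ring of continuous functions on $C_m$. There $L_j$ becomes the Hopf bundle of the $j$-th sphere if $j\in J_m$, and becomes trivial otherwise. By Bott periodicity, $K^0(C_m)=\ZZ[u_j\mid j\in J_m]/(u_j^2)$. The coefficient of the top monomial defines a homomorphism $\phi_m:K_0(R)\to\ZZ$ with $\phi_m(\xi_n)=\delta_{mn}$.

Let $F_n$ be the tower of $K(R)$-modules attached to $K(R)\to K(B^\bullet)$. Each $u_j$ acts by zero on every $K_*(B^r)$. By \eqref{eq:layers}, it carries $\pi_0F_n$ into the image of $\pi_0F_{n+1}$. Hence $\xi_n\in\pi_0F_0$ lifts to some $\tilde\xi_n\in\pi_0F_n$.

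Suppose that $\lim_nF_n\simeq0$. Then $1-t$ is an automorphism of $\prod_{n\geq0}\pi_0F_n$. Define a homomorphism $\psi:\prod_{n\geq1}\ZZ\to K_0(R)$ by letting $\psi(c)$ be the zeroth component of
\[
(1-t)^{-1}(0,c_1\tilde\xi_1,c_2\tilde\xi_2,\dots).
\]
If $c$ has finite support, then $\psi(c)=\sum c_n\xi_n$. So $c\mapsto\phi_m\psi(c)-c_m$ is a homomorphism $\prod\ZZ/\bigoplus\ZZ\to\ZZ$. Any such homomorphism is zero, by Specker's classical argument: write $c=c'+c''$ with $2^n\mid c'_n$ and $3^n\mid c''_n$, and note that the images of $c'$ and $c''$ are divisible by all powers of $2$ and of $3$ respectively. Therefore $\phi_m\psi(c)=c_m$ for all $c$ and $m$, and $\psi$ is injective. This is impossible, because $K_0(R)$ is countable.

For the adeles, $B^0=\prod_{\mathfrak p}R^\wedge_{\mathfrak p}$. For any line bundle $L$ we have $L\otimes_RB^0\cong\prod_{\mathfrak p}(L\otimes_RR^\wedge_{\mathfrak p})\cong B^0$, so the hypothesis holds.
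\end{proof}

By Theorem \ref{thm:descent}, the ring $R$ has infinite Krull dimension.

\subsection{A localizing invariant without descent in dimension zero}

Fix a set $S$ of cardinality $\beth_{\omega+\omega}$. We use two cases of the Erd\H{o}s--Rado theorem \cite{er}, both for a colouring of the $k$-element subsets of a set by countably many colours, with $k$ finite. On $S$, such a colouring has a homogeneous subset of cardinality $\beth_\omega$. On a set of cardinality $\beth_\omega$, it has an infinite homogeneous subset.

For a nonempty set $H$ and $\cC\in\Cat$, put
\[
\cC^{\langle H\rangle}=\colim_{I\subseteq\ZZ\text{ finite}}\ \prod_{H^I}\cC.
\]
Translation on $\ZZ$ gives this category an automorphism $\sigma$. The functor $\cC\mapsto\cC^{\langle H\rangle}$ preserves exact sequences. Indeed, filtered colimits do, and so do products, since the calculus of fractions for a Verdier quotient can be carried out in each factor separately.

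For a commutative ring $B$, let $B^{\langle H\rangle}$ be the ring of functions $H^\ZZ\to B$ that depend on finitely many coordinates, with $(\sigma f)(s)=f((s_{i+1})_i)$. Then $\Perf(B^{\langle H\rangle})$ is the thick subcategory of $\Perf(B)^{\langle H\rangle}$ generated by the unit.

For $\cC\in\Cat$ with an automorphism $\sigma$, let $\THH(\cC,\sigma)\in\Sp$ be the trace of $\sigma$ on $\Ind\cC$. This construction is symmetric monoidal and takes equivariant exact sequences to fiber sequences \cite[\S\S2--3]{hss}. It is computed by the twisted cyclic bar construction. So it preserves filtered colimits, and for a commutative ring $B$ with an automorphism,
\[
\pi_0\THH(\Perf(B),\sigma)\cong B_\sigma:=B/(f-\sigma f\mid f\in B).
\]
We obtain a localizing invariant
\[
E(\cC)=\THH(\cC^{\langle S\rangle},\sigma).
\]
It takes commutative rings $B$ to $\mathbb{E}_\infty$-rings, and there is a natural ring map $(B^{\langle S\rangle})_\sigma\to\pi_0E(B)$.

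Let $\Omega\subseteq\{0,1\}^{S\times S}$ be the set of directed graphs on $S$ without loops in which each vertex has at most one incoming and at most one outgoing edge. It is a closed subset, hence profinite. Let $R$ now denote the Boolean ring of continuous functions $\Omega\to\mathbb{F}_2$, and let $X=\Spec R$. Then $X$ is zero-dimensional with underlying space $\Omega$, and $A^0(X)=\prod_{x\in\Omega}\mathbb{F}_2$ for every adelic datum.

\begin{theorem}\label{thm:boolean}
The map $E(X)\to\lim_\Delta E(A^\bullet(X))$ is not an equivalence.
\end{theorem}

\begin{proof}
Define $e\in R^{\langle S\rangle}$ by letting $e(s)(x)=1$ exactly when $(s_0,s_1)$ is an edge of the graph $x$. Let $\epsilon\in\pi_0E(R)$ be its image, an idempotent. We show that $\epsilon$ is nonzero and maps to zero in $\pi_0E(A^0(X))$. This suffices. The summand of an $E(R)$-module cut out by $\epsilon$ commutes with limits, and it then vanishes for each $E(A^r(X))$ but not for $E(R)$.

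\emph{Step 1: $\epsilon$ dies in the adeles.} Every $x\in\Omega$ is a disjoint union of paths and cycles. So we may choose a colouring $c_x:S\to\{1,2,3\}$ in which adjacent vertices have different colours. Define $v_1,v_2,v_3\in A^0(X)^{\langle S\rangle}$ by letting $v_j(s)(x)=1$ exactly when $c_x(s_0)=j$. Then $\sum_jv_j=1$ and $e\,v_j\,\sigma(v_j)=0$. Hence $e=\sum_je\,v_j(v_j-\sigma v_j)$ vanishes in $(A^0(X)^{\langle S\rangle})_\sigma$.

\emph{Step 2: reduction to a ring.} Suppose that $\epsilon=0$. Since $\THH(-,\sigma)$ preserves filtered colimits, the class of $e$ vanishes in $\pi_0\THH(\mathcal{Q},\sigma)$, where $\mathcal{Q}\subseteq\Perf(R)^{\langle S\rangle}$ is the thick subcategory generated by the unit and the translates $\sigma^jP$ of a single object $P$. This object is a family $(P_s)_{s\in S^I}$ of perfect complexes, for some finite nonempty $I$.

Say that a perfect complex has size $\leq b$ if it is represented by a complex of direct summands of $R^b$ placed in degrees $[-b,b]$. Colour each $|I|$-element subset $D\subseteq S$ by the least $b$ that bounds the sizes of all $P_s$ with $s\in D^I$. Let $H$ be a homogeneous subset of cardinality $\beth_\omega$. The $P_s$ with $s\in H^I$ have bounded size, so their defining matrices assemble to a perfect complex over $\prod_{H^I}R$. Restriction from $S$ to $H$ therefore carries $\mathcal{Q}$ into $\Perf(R^{\langle H\rangle})$, equivariantly. It follows that $e$ vanishes in $(R^{\langle H\rangle})_\sigma$:
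\begin{equation}\label{eq:relation}
e=\sum_{j=1}^mh_j(f_j-\sigma f_j)\qquad\text{for some }f_j,h_j\in R^{\langle H\rangle}.
\end{equation}

\emph{Step 3: the relation is impossible.} Choose $n$ such that $f=(f_1,\dots,f_m)$ depends only on the coordinates in $[-n,n]$, and put $k=2n+1$. Order $H$ linearly, and identify its finite subsets with increasing tuples. For a finite $D\subseteq H$, let $x_D\in\Omega$ be the graph whose edges join consecutive elements of $D$, in increasing order.

If $|D|=k$, then $f(D)$ is a continuous function $\Omega\to\mathbb{F}_2^m$. So there is a finite set $Q(D)\subseteq S$ such that $f(D)(x)$ depends only on the edges of $x$ with both ends in $Q(D)$. Pass to an infinite subset $H'\subseteq H$ on whose $k$-element subsets both $|Q(D)|$ and $f(D)(x_D)$ are constant, with values $b$ and $w$.

In an $M$-element subset of $H'$, at most $b\binom{M}{k}$ of the $(k+1)$-element subsets $D$ contain an element $p$ with $p\in Q(D\setminus\{p\})$. For large $M$ this number is less than $\binom{M}{k+1}$. So some $D=\{s_{-n}<\dots<s_{n+1}\}\subseteq H'$ contains no such element. Extend it to a sequence $s\in H^\ZZ$, and put $D'=D\setminus\{s_{n+1}\}$ and $D''=D\setminus\{s_{-n}\}$.

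The graphs $x_D$ and $x_{D'}$ differ by one edge, which ends at $s_{n+1}\notin Q(D')$. The same holds for $D''$, with an edge starting at $s_{-n}\notin Q(D'')$. Hence
\[
f(s)(x_D)=f(D')(x_{D'})=w=f(D'')(x_{D''})=(\sigma f)(s)(x_D).
\]
So the right side of \eqref{eq:relation} vanishes at $(s,x_D)$. But $(s_0,s_1)$ is an edge of $x_D$, so $e(s)(x_D)=1$. This contradiction shows that $\epsilon\neq0$.
\end{proof}

\begin{remark}
This $E$ preserves $|S|^+$-filtered colimits. So the hypothesis of Theorem \ref{thm:descent}(1) cannot be weakened to accessibility. We do not determine here for which cardinals $\kappa>\aleph_1$ it can be weakened to preservation of $\kappa$-filtered colimits.
\end{remark}

\end{document}
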